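\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\osc}{osc}

\title[Asymptotically Free Self-interacting Random Walks]{A Short Proof of the Scaling Limit of Asymptotically Free Self-interacting Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the walk on $\mathbb{Z}$ that crosses an adjacent edge with probability proportional to $w(\text{number of earlier crossings of that edge})$. For every positive monotone $w$ tending to $1$, we prove that its diffusive scaling limit is a Brownian motion perturbed at extrema. No rate of convergence of $w$ is assumed, so the result contains the theorems of Kosygina, Mountford and Peterson and of Liu and Wang. The proof compares the walk, path by path, with a martingale of Davis. It uses no urns, branching-like processes or Ray--Knight theorems.
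\end{abstract}

\maketitle

\section{Introduction and Main Result}

Fix a weight function $w:\{0,1,2,\dots\}\to(0,\infty)$. For a nearest neighbor path $(X_k)_{k\ge0}$ on $\mathbb{Z}$ with $X_0=0$, let $l_x^k$ and $r_x^k$ count the crossings, in either direction, of the edges $\{x-1,x\}$ and $\{x,x+1\}$ during the first $k$ steps. Put $\mathcal F_k=\sigma(X_0,\dots,X_k)$. The self-interacting random walk (SIRW) with weight $w$ is defined by
\begin{equation}\label{eq:dynamics}
\PP(X_{k+1}=X_k+1\mid\mathcal F_k)=1-\PP(X_{k+1}=X_k-1\mid\mathcal F_k)
=\frac{w(r^k_{X_k})}{w(l^k_{X_k})+w(r^k_{X_k})}.
\end{equation}
Our only assumption is that
\begin{equation}\label{eq:assumption}
w\text{ is monotone}\qquad\text{and}\qquad \lim_{n\to\infty}w(n)=1 .
\end{equation}

Earlier work on these \emph{asymptotically free} walks also requires an expansion
\begin{equation}\label{eq:expansion}
\frac1{w(n)}=1+\frac{c}{n^{p}}+O\Big(\frac1{n^{1+\kappa}}\Big),\qquad c\in\mathbb{R},\quad p\in(0,1],\quad \kappa>0 .
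\end{equation}
T\'oth \cite{T96} introduced the case $p=\kappa=1$ and proved generalized Ray--Knight theorems for the local times. Building on them, Kosygina, Mountford and Peterson \cite{KMP23} obtained a functional limit theorem for $p>1/2$, and Liu and Wang \cite{LW24} settled the range $p\le 1/2$. More recently, Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP26} showed how to deduce functional limit theorems from augmented joint Ray--Knight theorems. Yu \cite{Yu26} proved a joint Ray--Knight theorem for polynomially self-repelling walks and outlined an extension to the asymptotically free case. All these arguments go through scaling limits of local time profiles. We show that for asymptotically free walks such limits are not needed.

\subsection{Main Result}
The limit is the following process.

\begin{definition}
Let $\theta^+,\theta^-<1$ and let $B$ be a standard Brownian motion. The \emph{Brownian motion perturbed at extrema} (BMPE) $W^{\theta^+,\theta^-}$ is the continuous solution of
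\begin{equation}\label{eq:BMPE}
W_t=B_t+\theta^+\sup_{s\le t}W_s+\theta^-\inf_{s\le t}W_s,\qquad W_0=0 .
\end{equation}
\end{definition}

For all $\theta^\pm<1$, equation \eqref{eq:BMPE} has a pathwise unique solution, and this solution is adapted to the filtration of $B$ (\cite{CD99}; see also \cite{PW97,Dav99}).

To specify the parameters, set
\[
a(j)=\frac1{w(j)},\qquad \delta(j)=|1-a(j)|,\qquad g(m)=\sum_{j=0}^{m-1}(-1)^j\big(1-a(j)\big).
\]
Under \eqref{eq:assumption} the numbers $1-a(j)$ have a fixed sign and $\delta(j)$ decreases to $0$. By the alternating series test, $g(m)$ has a limit $\gamma$, and
\begin{equation}\label{eq:leibniz}
|g(m)-\gamma|\le\delta(m)\qquad\text{for all }m\ge0 .
\end{equation}
The limit lies between $0$ and $1-a(0)$, so $\gamma<1$. Along even $m$ we get
\[
\gamma=\lim_{m\to\infty}\bigg(\sum_{j=0}^{m-1}\frac1{w(2j+1)}-\sum_{j=0}^{m-1}\frac1{w(2j)}\bigg),
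\]
which is the constant used in \cite{KMP23,LW24}.

\begin{theorem}\label{th:main}
If $w$ satisfies \eqref{eq:assumption}, then as $n\to\infty$,
\[
\Big(\frac{X_{\lfloor nt\rfloor}}{\sqrt n}\Big)_{t\ge0}\Longrightarrow\big(W^{\gamma,\gamma}_t\big)_{t\ge0}
\]
in $D([0,\infty))$ with the Skorohod $J_1$ topology.
\end{theorem}

For monotone weights satisfying \eqref{eq:expansion}, this is the main theorem of \cite{LW24} when $p\in(0,1/2]$ and the convergence theorem of \cite{KMP23} when $p\in(1/2,1]$. It also covers weights such as $w(n)=1+1/\log(n+2)$.

The plan of the proof is a known one: write the walk as a martingale, plus a multiple of the sum of its running extrema, plus a small error. It was used for excited random walks in \cite{DK12,KP16} and for the SIRW in \cite{KMP23,LW24}. From the last two papers we also take the idea of treating rarely visited places separately. They use the martingale of the Doob decomposition. The drift collected at a site then depends on the order of all the jumps made from it, and for $p\le1/2$ it need not be absolutely summable. This is the difficulty that \cite{LW24} overcomes with urn estimates and branching-like processes.

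We use a different martingale, in which each step is divided by the current weight of the edge it crosses. This martingale is due to Davis \cite[Lemma 3.0]{Dav90}, who used it to study recurrence. Its expression through alternating sums along edges is also known in that context; see \cite[Appendix]{ACT19}. If $w(j)=1$ for all $j\ge1$, which is the model of \cite{Dav96,Dav99}, it equals $X_k-\gamma(\max_{i\le k}X_i+\min_{i\le k}X_i)$ exactly. What we add is that this one martingale gives the whole theorem under \eqref{eq:assumption}. An edge crossed $m$ times contributes the deterministic amount $\pm g(m)$ to the difference between the walk and the martingale. The oscillations of the two processes are comparable on every path, which gives tightness. Finally, optional stopping shows that few edges of the range are rarely crossed.

Beyond textbook facts on martingales and weak convergence, the only result we quote is the existence and uniqueness for \eqref{eq:BMPE}, which is needed to define the limit.

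\subsection{Organization of the Paper}
Section~\ref{sec:main} derives Theorem~\ref{th:main} from three lemmas. Section~\ref{sec:paths} proves the oscillation lemma and draws from it a bound on the heights of excursions. Section~\ref{sec:approx} proves the other two lemmas.

\subsection{Notation}
\begin{enumerate}
\item The running extrema are $S_k=\max_{i\le k}X_i$ and $I_k=\min_{i\le k}X_i$.
\item For a sequence $Y$ and $j\le k$, let $\osc_{[j,k]}Y=\max_{j\le i\le k}Y_i-\min_{j\le i\le k}Y_i$. Thus $\osc_{[j,k]}X$ is the number of distinct edges crossed between times $j$ and $k$.
\item We put $\alpha=\min\{a(0),1\}$ and $\beta=\max\{a(0),1\}$, so that $0<\alpha\le a(j)\le\beta$ for all $j$.
\end{enumerate}

\section{The Functional Limit Theorem: Proof of Theorem \ref{th:main}}\label{sec:main}

Let $M_0=0$ and
\begin{equation}\label{eq:M}
M_{k+1}-M_k=
\begin{cases}
\phantom{-}a(r^k_{X_k})&\text{if }X_{k+1}=X_k+1,\\
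-a(l^k_{X_k})&\text{if }X_{k+1}=X_k-1.
\end{cases}
\end{equation}
Since $w(r)a(r)-w(l)a(l)=0$ for all $l$ and $r$, \eqref{eq:dynamics} shows that $M$ is an $(\mathcal F_k)$-martingale. Its increments are bounded by $\beta$, so $\EE[M_k^2]\le\beta^2k$. The reflection $X\mapsto-X$ preserves the law of the walk and turns $M$ into $-M$. Write
\[
X^{(n)}_t=n^{-1/2}X_{\lfloor nt\rfloor},\qquad M^{(n)}_t=n^{-1/2}M_{\lfloor nt\rfloor}.
\]

\medskip
\textbf{Step 1: The martingale term.}

\begin{lemma}\label{lm:QV}
As $n\to\infty$, $\ \frac1n\sum_{k=0}^{n-1}(M_{k+1}-M_k)^2\to1$ in probability.
\end{lemma}

The martingale functional central limit theorem \cite[Theorem 7.1.4]{EK86} says that a martingale started at $0$, with bounded increments and with this property, converges to standard Brownian motion under diffusive scaling. So $M^{(n)}$ converges in law to a standard Brownian motion.

\medskip
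\textbf{Step 2: The perturbation term.}

\begin{lemma}\label{lm:error}
As $n\to\infty$, $\ n^{-1/2}\max_{k\le n}|X_k-M_k-\gamma(S_k+I_k)|\to0$ in probability.
\end{lemma}

\medskip
\textbf{Step 3: Tightness.} The next lemma is deterministic.

\begin{lemma}\label{lm:osc}
For every path and all $j\le k$:
\begin{enumerate}
\item[(a)] $|M_k-M_j|\le\beta\,\osc_{[j,k]}X$;
\item[(b)] if $X_j\le X_i\le X_k$ for all $i\in[j,k]$, then $M_k-M_j\ge\alpha(X_k-X_j)$;
\item[(c)] $\osc_{[j,k]}X\le\alpha^{-1}\osc_{[j,k]}M$.
\end{enumerate}
\end{lemma}

Recall \cite[Proposition VI.3.26]{JS03} that a sequence of c\`adl\`ag processes $Y^{(n)}$ started at $0$ is tight with continuous limit points if and only if, for all $T,\varepsilon>0$,
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\PP\Big(\sup_{s,t\le T,\ |s-t|\le\eta}|Y^{(n)}_t-Y^{(n)}_s|>\varepsilon\Big)=0 .
\]
This condition holds for $M^{(n)}$ by Step 1. By (c) it holds for $X^{(n)}$, and hence for the pair $(X^{(n)},M^{(n)})$.

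\medskip
\textbf{Step 4: Identification of the limit.}
Let $(Y,B)$ be a subsequential limit in law of $(X^{(n)},M^{(n)})$. It is continuous, and $B$ is a standard Brownian motion. Skorohod convergence to a continuous path is locally uniform, so the running extrema converge jointly with the paths. Lemma~\ref{lm:error} then gives, almost surely,
\[
Y_t=B_t+\gamma\sup_{s\le t}Y_s+\gamma\inf_{s\le t}Y_s\qquad\text{for all }t\ge0 .
\]
Let $s<t$, and let $F_n$ be a fixed bounded continuous function of the values of $(X^{(n)},M^{(n)})$ at finitely many times in $[0,s]$. The identity $\EE[(M^{(n)}_t-M^{(n)}_s)F_n]=0$ passes to the limit, because the integrands are bounded in $L^2$. Thus $B$ is a martingale in the filtration generated by $(Y,B)$, and by L\'evy's characterization it is a Brownian motion in that filtration. Since $\gamma<1$, pathwise uniqueness for \eqref{eq:BMPE} gives $Y=W^{\gamma,\gamma}$. Every subsequential limit of $X^{(n)}$ therefore has the law of $W^{\gamma,\gamma}$. \qed

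\section{Alternating Sums, Excursion Heights}\label{sec:paths}

\subsection{Comparison of Oscillations, Lemma \ref{lm:osc}}

\begin{proof}[Proof of Lemma \ref{lm:osc}]
Successive crossings of an edge go in opposite directions. Suppose that an edge is crossed $m$ times up to time $j$ and $d\ge1$ more times between $j$ and $k$. By \eqref{eq:M} it contributes $\pm A(m,d)$ to $M_k-M_j$, where
\[
A(m,d)=a(m)-a(m+1)+\dots+(-1)^{d-1}a(m+d-1).
\]
The sign is $+$ when the first of these $d$ crossings goes to the right.

If $d$ is odd, then $A(m,d)$ lies between $a(m)$ and $a(m+d-1)$. Indeed, $A(m,d)-a(m)$ and $a(m+d-1)-A(m,d)$ are both sums of differences $a(i+1)-a(i)$, and by monotonicity these differences all have the same sign. Hence $\alpha\le A(m,d)\le\beta$ for odd $d$. If $d$ is even, then $A(m,d)=A(m,d-1)-a(m+d-1)$ is a difference of two numbers in $[\alpha,\beta]$. In both cases $|A(m,d)|\le\beta$, and summing over the crossed edges gives (a).

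In the situation of (b), each of the $X_k-X_j$ edges between $X_j$ and $X_k$ is crossed an odd number of times, first to the right, and so contributes at least $\alpha$. No other edge is crossed. This proves (b).

For (c), choose times in $[j,k]$ at which $X$ attains its minimum and its maximum over $[j,k]$. Apply (b) between these two times, reflecting the path if the maximum comes first.
\end{proof}

By (c) and Doob's $L^2$ inequality, the range satisfies
\begin{equation}\label{eq:range}
\EE[S_n-I_n]\le\frac2\alpha\,\EE\Big[\max_{k\le n}|M_k|\Big]\le\frac{4\beta}{\alpha}\sqrt n .
\end{equation}

\subsection{Heights of Excursions}
Whatever its past, the walk is unlikely to go far to the right before it visits the site to its left.

\begin{lemma}\label{lm:escape}
Let $\sigma$ be a stopping time and let $h\ge2$ be an integer. Then
\[
\PP\big(\sigma<\infty,\text{ and after time $\sigma$ the walk visits $X_\sigma+h$ before $X_\sigma-1$}\big)\le\frac{2\beta}{\alpha\log_2h}.
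\]
\end{lemma}

\begin{proof}
It suffices to prove the bound conditionally on $\sigma=j$ and on the path $X_0,\dots,X_j$. Denote the conditional law by $\PP'$ and put $x=X_j$. Under $\PP'$ the process $(M_k-M_j)_{k\ge j}$ is a martingale. Let $H\in\{1,2,\dots,\infty\}$ be the number of distinct sites visited from time $j$ on, strictly before the next visit to $x-1$ (if there is one). We have to bound $\PP'(H>h)$.

For an integer $u\ge1$, let $\tau$ be the first time after $j$ at which the walk is at $x-1$ or $x+u$. It is almost surely finite, since each step goes left with conditional probability at least $\alpha/(\alpha+\beta)$. By Lemma~\ref{lm:osc}(a), $|M_k-M_j|\le\beta(u+1)$ for $j\le k\le\tau$. Optional stopping therefore gives $\EE'[M_\tau-M_j]=0$.

If $H>u$, then between times $j$ and $\tau$ the walk goes from $x$ to $x+u$ inside $[x,x+u]$. So $M_\tau-M_j\ge\alpha u$ by Lemma~\ref{lm:osc}(b). If $H\le u$, the walk covers exactly $[x-1,x+H-1]$ between these times. So $M_\tau-M_j\ge-\beta H$ by Lemma~\ref{lm:osc}(a). Consequently
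\[
\PP'(H>u)\le\frac\beta\alpha\,\EE'\Big[\frac Hu\,;\ H\le u\Big].
\]
Sum this over $u=1,2,4,\dots$. For every finite $H$ we have $\sum_{i:\,2^i\ge H}H2^{-i}\le2$, and therefore
\[
(\log_2h)\,\PP'(H>h)\le\sum_{i\ge0}\PP'(H>2^i)\le\frac{2\beta}\alpha .\qedhere
\]
\end{proof}

\section{Approximations of the Martingale and Perturbation Terms}\label{sec:approx}

\subsection{Quadratic Variation, Lemma \ref{lm:QV}}

\begin{proof}[Proof of Lemma \ref{lm:QV}]
A step along an edge with $j$ earlier crossings changes $M$ by $\pm a(j)$, and $|a(j)^2-1|\le(1+\beta)\delta(j)$. Fix $m\ge1$. At most $m(S_n-I_n)$ of the first $n$ steps have $j<m$. Hence
\[
\bigg|\frac1n\sum_{k=0}^{n-1}(M_{k+1}-M_k)^2-1\bigg|\le(1+\beta)\Big(\delta(m)+\delta(0)\,\frac{m(S_n-I_n)}{n}\Big).
\]
Take expectations, use \eqref{eq:range}, and let first $n\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{Approximation by the Extrema, Lemma \ref{lm:error}}

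\begin{proof}[Proof of Lemma \ref{lm:error}]
A step in direction $\pm1$ along an edge with $j$ earlier crossings changes $X-M$ by $\pm(1-a(j))$. The crossings of an edge alternate in direction, and the first one points away from the origin. Grouping the steps by edges gives the identity
\[
X_k-M_k=\sum_{x=1}^{S_k}g(l_x^k)-\sum_{x=I_k}^{-1}g(r_x^k).
\]
The two sums have $S_k$ and $-I_k$ terms, so \eqref{eq:leibniz} yields
\[
|X_k-M_k-\gamma(S_k+I_k)|\le\sum_{x=1}^{S_k}\delta(l_x^k)+\sum_{x=I_k}^{-1}\delta(r_x^k).
\]
Denote the first sum on the right by $D_k$. By reflection symmetry, it is enough to show that $n^{-1/2}\max_{k\le n}D_k\to0$ in probability.

Fix $\varepsilon,K>0$ and choose $m\ge1$ with $K\delta(m)\le\varepsilon/2$. For $n\ge2$ put $h=\lceil n^{1/4}\rceil$. Call a site $x\ge1$ \emph{bad} if, after one of its first $m$ jumps from $x-1$ to $x$, the walk visits $x+h$ before returning to $x-1$. Let $Z_n$ be the number of bad sites in $[1,K\sqrt n]$. Lemma~\ref{lm:escape}, applied at the times of these jumps, gives
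\begin{equation}\label{eq:bad}
\EE[Z_n]\le K\sqrt n\cdot m\cdot\frac{2\beta}{\alpha\log_2h}=o(\sqrt n).
\end{equation}

Suppose that $1\le x\le S_k-h$ and that $x$ is not bad. The walk has reached $x+h$ by time $k$. Its last jump from $x-1$ to $x$ before it first reached $x+h$ cannot be one of the first $m$ such jumps. Hence $l_x^k>m$, and so $\delta(l_x^k)\le\delta(m)$. Every other site in $[1,S_k]$ is either bad or one of the last $h$ sites of this interval, and it contributes at most $\delta(0)$ to $D_k$. Thus, on the event $\{S_n\le K\sqrt n\}$,
\[
\max_{k\le n}D_k\le K\sqrt n\,\delta(m)+\delta(0)(Z_n+h)\le\frac\varepsilon2\sqrt n+\delta(0)(Z_n+h).
\]
By \eqref{eq:bad} and the choice of $h$, $(Z_n+h)/\sqrt n\to0$ in probability. With \eqref{eq:range} and Markov's inequality we conclude that
\[
\limsup_{n\to\infty}\PP\Big(\max_{k\le n}D_k>\varepsilon\sqrt n\Big)\le\limsup_{n\to\infty}\PP(S_n>K\sqrt n)\le\frac{4\beta}{\alpha K}.
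\]
Since $K$ is arbitrary, the lemma follows, and with it Theorem~\ref{th:main}.
\end{proof}

\begin{thebibliography}{KMMP26}

\bibitem[ACT19]{ACT19}
J.~Akahori, A.~Collevecchio and M.~Takei, \emph{Phase transitions for edge-reinforced random walks on the half-line}, Electron. Commun. Probab. \textbf{24} (2019); arXiv:1905.00138.

\bibitem[CD99]{CD99}
L.~Chaumont and R.~A. Doney, \emph{Pathwise uniqueness for perturbed versions of Brownian motion and reflected Brownian motion}, Probab. Theory Related Fields \textbf{113} (1999), 519--534.

\bibitem[Dav90]{Dav90}
B.~Davis, \emph{Reinforced random walk}, Probab. Theory Related Fields \textbf{84} (1990), 203--229.

\bibitem[Dav96]{Dav96}
B.~Davis, \emph{Weak limits of perturbed random walks and the equation $Y_t=B_t+\alpha\sup\{Y_s:s\le t\}+\beta\inf\{Y_s:s\le t\}$}, Ann. Probab. \textbf{24} (1996), 2007--2023.

\bibitem[Dav99]{Dav99}
B.~Davis, \emph{Brownian motion and random walk perturbed at extrema}, Probab. Theory Related Fields \textbf{113} (1999), 501--518.

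\bibitem[DK12]{DK12}
D.~Dolgopyat and E.~Kosygina, \emph{Scaling limits of recurrent excited random walks on integers}, Electron. Commun. Probab. \textbf{17} (2012), no.~35.

\bibitem[EK86]{EK86}
S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem[JS03]{JS03}
J.~Jacod and A.~N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem[KMMP26]{KMMP26}
E.~Kosygina, L.~Mar\^ech\'e, T.~Mountford and J.~Peterson, \emph{Functional limit theorems for self-interacting random walks}, arXiv:2610.28935 (2026).

\bibitem[KMP23]{KMP23}
E.~Kosygina, T.~Mountford and J.~Peterson, \emph{Convergence and nonconvergence of scaled self-interacting random walks to Brownian motion perturbed at extrema}, Ann. Probab. \textbf{51} (2023), 1684--1728.

\bibitem[KP16]{KP16}
E.~Kosygina and J.~Peterson, \emph{Functional limit laws for recurrent excited random walks with periodic cookie stacks}, Electron. J. Probab. \textbf{21} (2016), no.~70.

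\bibitem[LW24]{LW24}
X.~Liu and Z.~Wang, \emph{Convergence of scaled asymptotically-free self-interacting random walks to Brownian motion perturbed at extrema}, arXiv:2402.11828 (2024).

\bibitem[PW97]{PW97}
M.~Perman and W.~Werner, \emph{Perturbed Brownian motions}, Probab. Theory Related Fields \textbf{108} (1997), 357--383.

\bibitem[T96]{T96}
B.~T\'oth, \emph{Generalized Ray--Knight theory and limit theorems for self-interacting random walks on $\mathbb{Z}^1$}, Ann. Probab. \textbf{24} (1996), 1324--1367.

\bibitem[Yu26]{Yu26}
Y.~Yu, \emph{The polynomially self-repelling motion}, arXiv:2610.38591 (2026).

\end{thebibliography}

\end{document}
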